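\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Step}{Step}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{problem}{Problem}
\newtheorem{question}{Question}[section]
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{maindfn}{Definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Factoring the universal relation]{Factoring the universal countable Borel equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a product of two non-universal countable Borel equivalence relations can be universal. In fact, every countable Borel equivalence relation is the intersection of two others, neither of which lies above the universal treeable relation, and every weakly universal relation has a universal product with some non-universal one. We also answer the treeable form of Hjorth's containment question: the universal treeable relation is contained in a treeable relation of strictly smaller complexity. The proofs combine a Borel procedure for locating spectral gap measures with a Borel version of T\"ornquist's lemma on free independence.
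\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Under Borel reducibility there is a largest countable Borel equivalence relation, $E_\infty$ \cite{DJK}, and a largest treeable one, $E_{\infty T}$ \cite{JKL}. A basic test of our understanding of these relations is whether they can be assembled from simpler pieces. For sums they cannot. Marks showed that $E_\infty$ is not a smooth disjoint union of non-universal relations \cite[Theorem 3.1]{MSS}, and later proved the corresponding result for $E_{\infty T}$ \cite{Marks}. This paper settles the problem for products.

\begin{problem}
Suppose that $F$ and $F'$ are countable Borel equivalence relations and $F\times F'$ is universal. Must one of $F$ and $F'$ be universal?
\end{problem}

The known cases have a positive answer. Marks's theorem applies when one factor is smooth. Call a countable Borel equivalence relation \emph{weakly universal} if it receives a countable-to-one Borel homomorphism from $E_\infty$. Assuming Martin's Conjecture, the answer is also positive when one factor is not weakly universal, by \cite[Theorem 3.3]{MSS}, which builds on work of Thomas \cite{Thomas}. To our knowledge the case of two weakly universal factors has been open, even under Martin's Conjecture.

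Two stronger assertions would each have given a positive answer. Hjorth asked whether every countable Borel equivalence relation containing a universal one is universal \cite[6.5(A)]{JKL}. Clemens \cite{Clemens} asked whether $E_\infty$ is prime, in a sense which implies that it is reducible to a factor of any product to which it is reducible. Both assertions are refuted by the recent theorem of Steifer \cite{Steifer} that Turing equivalence $\equiv_T$ is not universal. That theorem provides one non-universal coarsening of $E_\infty$. A factorization requires two coarsenings which never identify the same pair of classes, and we show that these exist.

\begin{mainthm}\label{main:square}
There is a non-universal countable Borel equivalence relation $F$ such that $F\times F$ is universal. Moreover, $E_{\infty T}\not\leq_B F$.
\end{mainthm}

One of the two factors may be prescribed:

\begin{mainthm}\label{main:cup}
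For every weakly universal countable Borel equivalence relation $D$ there is a countable Borel equivalence relation $F$ such that $D\times F$ is universal and $E_{\infty T}\not\leq_B F$.
\end{mainthm}

For instance, $D$ may be Turing equivalence. Under Martin's Conjecture, this property characterizes weak universality.

Our construction preserves treeability. Treeable relations strictly between the hyperfinite and the universal treeable ones were found by Hjorth \cite{Hjorth} and studied further by Conley and Miller \cite{CM}. We obtain such relations which contain $E_{\infty T}$, so Hjorth's question has a negative answer within the treeable relations as well:

\begin{mainthm}\label{main:tree}
There are treeable countable Borel equivalence relations $F,F'<_B E_{\infty T}$ with $F\cap F'=E_{\infty T}$.
\end{mainthm}

In each of these theorems the obstruction to universality is measure-theoretic.

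\begin{maindfn}
An \emph{expander} is a pair $(R,\mu)$, where $R$ is the orbit equivalence relation of a Borel action of a finitely generated group which preserves the non-atomic probability measure $\mu$ and has spectral gap. A countable Borel equivalence relation $F$ is \emph{expander-free} if $R\res A\not\leq_B F$ whenever $(R,\mu)$ is an expander and $A$ is a Borel set with $\mu(A)>0$.
\end{maindfn}

The relation $E_{\infty T}$ is an expander, as are the non-atomic ergodic measure-preserving actions of Kazhdan groups. The three theorems above follow from a single one.

\begin{mainthm}\label{main:general}
Let $E\subseteq D$ be countable Borel equivalence relations. There is an expander-free countable Borel equivalence relation $F$ with $F\cap D=E$. If $E$ is treeable, then $F$ may be taken to be treeable.
\end{mainthm}

We obtain $F$ by adding edges to $E$. The new edges form a forest on the set of $D$-classes, which guarantees that $F\cap D=E$. They are placed so that any embedded expander would receive more of them than a finitely generated relation can contain. There are two difficulties: we must reach all possible embeddings while adding only countably many edges at each point, and we must avoid cycles everywhere, not just almost everywhere.

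In \S2 we fix notation and recall some standard facts. In \S3 we show that the measure on an embedded expander can be approximately recovered from most of its points and a finite amount of data, and in \S4 we replace these approximations by measures carried by disjoint sets. The new edges are constructed in \S5, and in \S6 we bound the number of such edges in a finitely generated relation. In \S7 we prove the main theorems and state some questions.

\section{Basic facts about countable equivalence relations}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. A map $f$ is a \emph{homomorphism} from $E$ to $F$ if $x\mathrel{E}x'$ implies $f(x)\mathrel{F}f(x')$. It is a \emph{reduction} if the converse also holds, and an \emph{embedding} if it is in addition injective. We write $E\leq_B F$ if there is a Borel reduction, and $E<_B F$ if also $F\not\leq_B E$. The product $E\times F$ is defined coordinatewise, $E\amalg F$ is the disjoint union, and $I(\omega)$ is the relation on $\omega$ with one class. When $E$ and $F$ live on the same space, the diagonal map shows that $E\cap F\leq_B E\times F$.

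A \emph{graph} is a symmetric irreflexive relation. We write $E\vee\Theta$ for the equivalence relation generated by $E$ and a graph $\Theta$. A countable Borel equivalence relation is \emph{treeable} if its classes are the components of an acyclic Borel graph. Among countable Borel equivalence relations, treeability is closed downward under $\leq_B$, and the orbit relation $E_{\infty T}$ of the free part of the shift of the free group $\bbF_2$ on $2^{\bbF_2}$ is universal for treeable relations \cite[\S3]{JKL}.

We use the Feldman--Moore theorem, that every countable Borel equivalence relation is the orbit relation of a countable group of Borel automorphisms. We also use the Lusin--Souslin and Lusin--Novikov theorems \cite[15.1, 18.10]{Kechris}. In particular, $E\vee\Theta$ is a countable Borel equivalence relation when $E$ is one and $\Theta$ is a locally countable Borel graph.

Let $\Prob(Y)$ be the standard Borel space of probability measures on $Y$. If $y\mapsto\eta_y\in\Prob(Y)$ is Borel and $A\subseteq Y^2$ is Borel, then $y\mapsto\eta_y(A_y)$ is Borel \cite[17.25]{Kechris}. The total variation distance
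\[ d(\alpha,\beta)=\sup\{|\alpha(A)-\beta(A)| : A\subseteq Y\text{ Borel}\} \]
is a complete metric on $\Prob(Y)$. When $Y=2^\omega$ the supremum may be taken over clopen sets, so $d$ is a Borel function.

If $R$ is induced by a measure-preserving action on $(X,\mu)$, then every Borel partial injection with graph in $R$ preserves $\mu$. Equivalently, we have the \emph{mass transport principle}: for Borel $b\colon R\to[0,\infty]$,
\[ \int\sum_{x'\in[x]_R}b(x,x')\,d\mu(x)=\int\sum_{x\in[x']_R}b(x,x')\,d\mu(x'). \]

\begin{dfn}
A measure-preserving action of a finitely generated group $\Gamma$ on $(X,\mu)$ has \emph{spectral gap} if there is a finite symmetric generating set $S\ni 1$ for which the operator $M_Su(x)=|S|^{-1}\sum_{s\in S}u(sx)$ has norm less than $1$ on the space $L^2_0(\mu)$ of functions with integral zero.
\end{dfn}

Such an action is ergodic, and its restriction to an invariant conull Borel set again has spectral gap.

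\begin{lem}\label{lem:basic}
Let $F$ and $F'$ be expander-free. Then $F\amalg F'$ is expander-free, and $E_{\infty T}\not\leq_B F$. In particular, $F$ is not universal.
\end{lem}

\begin{proof}
A map from a set of positive measure to a disjoint union of two spaces sends a set of positive measure into one of them. This gives the first assertion.

For the second, give $2^{\bbF_2}$ the uniform product measure, for which the free part of the shift is conull. The Walsh functions, indexed by the non-empty finite subsets of $\bbF_2$, form an orthonormal basis of $L^2_0$. Since $\bbF_2$ is torsion-free, it permutes this basis freely. The representation on $L^2_0$ is therefore a multiple of the regular representation, and the action has spectral gap by Kesten's theorem \cite{Kesten}. Thus $E_{\infty T}$, with this measure, is an expander.
\end{proof}

In \S\S3--5 we let $Y=2^\omega$. Throughout the paper, $\eps=1/100$.

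\section{Recovering a measure from finitely many maps}

Suppose that $f$ embeds an expander $(R,\mu)$ into a relation on $Y$. On most of the range of $f$, any finitely many group elements can be imitated by maps from a fixed countable family. We will use these maps to estimate $f_*\mu$ from a single point of the range.

The idea of using a finite table which is right with high probability, and correcting its errors by recursive majority votes, appears in Steifer's proof \cite[\S3]{Steifer}. There it recovers a real coded into the argument of a Turing invariant function. We use medians to recover a measure, for an arbitrary action with spectral gap.

The \emph{median} of a list of $m$ reals is its $\lceil m/2\rceil$-th smallest entry. If more than $m/2$ of the entries lie in an interval, so does the median.

\begin{dfn}
A \emph{table} is a finite non-empty sequence $\tau=(\varphi_1,\ldots,\varphi_m)$ of Borel maps from $Y$ to $Y$. For clopen $U\subseteq Y$, define Borel functions from $Y$ to $[0,1]$ by
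\begin{align*}
v^U_0(y)&=\tfrac1m\,|\{j:\varphi_j(y)\in U\}|,\\
v^U_{n+1}(y)&=\text{the median of }v^U_n(\varphi_1(y)),\ldots,v^U_n(\varphi_m(y)),\\
v^U(y)&=\limsup_n v^U_n(y).
\end{align*}
Let $K_y$ be the set of $\alpha\in\Prob(Y)$ such that $|\alpha(U)-v^U(y)|\leq\eps/2$ for all clopen $U$. Fix a Borel map $y\mapsto\eta^\tau_y\in\Prob(Y)$ with $\eta^\tau_y\in K_y$ whenever $K_y\neq\emptyset$.
\end{dfn}

Such a map exists by \cite[28.8]{Kechris}, since $\{(y,\alpha):\alpha\in K_y\}$ is Borel and its sections are weak$^*$ compact.

\begin{lem}[\textbf{Recovery Lemma}]\label{lem:recovery}
Let $\Gamma$ act on $(X,\mu)$ with spectral gap. There are $h_1,\ldots,h_m\in\Gamma$ with the following property. Suppose that $f\colon X\to Y$ is Borel, $\tau=(\varphi_1,\ldots,\varphi_m)$ is a table, and the set
\[ B_0=\{x:\exists j\ \ \varphi_j(f(x))\neq f(h_jx)\} \]
has measure at most $\eps/2$. Then there is a Borel set $A\subseteq X$ with $\mu(A)\geq1-\eps$ such that $d(\eta^\tau_{f(x)},f_*\mu)\leq\eps$ for all $x\in A$.
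\end{lem}

\begin{proof}
Choose $r$ so that $M=M_S^r$ has norm at most $\lambda=\eps/8$ on $L^2_0(\mu)$. Let $h_1,\ldots,h_m$ list the products of $r$ elements of $S$, with repetitions, so that $Mu(x)=\frac1m\sum_ju(h_jx)$. For Borel $C\subseteq X$ we have
\begin{equation}\label{eq:variance}
\|M1_C-\mu(C)\|_2^2\leq\lambda^2\mu(C).
\end{equation}
Let $C^+$ be the set of $x$ such that $h_jx\in C$ for at least $m/4$ values of $j$. If $\mu(C)\leq1/8$, then $M1_C-\mu(C)\geq1/8$ on $C^+$, so Chebyshev's inequality gives
\begin{equation}\label{eq:halving}
\mu(C^+)\leq64\lambda^2\mu(C)\leq\mu(C)/2.
\end{equation}

Now let $f$ and $\tau$ be given, and write $\nu=f_*\mu$. Put $B_{n+1}=B_0\cup B_n^+$ and $B=\bigcup_nB_n$. The sets $B_n$ increase, and \eqref{eq:halving} shows inductively that $\mu(B_n)\leq\eps$. Hence $\mu(B)\leq\eps$. Membership in $B^+$ is witnessed by finitely many points, so $B^+\subseteq B$. Thus every $x\notin B$ has the following properties:
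\begin{enumerate}
\item $\varphi_j(f(x))=f(h_jx)$ for all $j$.
\item $h_jx\in B$ for fewer than $m/4$ values of $j$.
\end{enumerate}

Fix a clopen set $U$ and let
\[ W_n=\{x\notin B:|v^U_n(f(x))-\nu(U)|>\eps/2\}. \]
By property (1), $v^U_0\circ f$ agrees with $M1_{f^{-1}[U]}$ outside $B$. So \eqref{eq:variance} gives $\mu(W_0)\leq4\lambda^2/\eps^2=1/16$. Suppose $x\in W_{n+1}$. By property (1) and the definition of the median, $h_jx\in W_n\cup B$ for at least $m/2$ values of $j$. By property (2), $x\in W_n^+$. It follows from \eqref{eq:halving} that $\mu(W_n)\leq2^{-n}/16$ for all $n$. By the Borel--Cantelli lemma, $|v^U(f(x))-\nu(U)|\leq\eps/2$ for almost every $x\notin B$.

Let $A$ be the set of $x\notin B$ for which this holds for every clopen $U$. Then $\mu(A)\geq1-\eps$. For $x\in A$ we have $\nu\in K_{f(x)}$, and hence also $\eta^\tau_{f(x)}\in K_{f(x)}$. These two measures differ by at most $\eps$ on each clopen set, as required.
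\end{proof}

Only countably many tables will be needed.

\begin{lem}\label{lem:step}
For every countable Borel equivalence relation $F$ on $Y$ there is a countable set $\Step(F)$ of Borel maps from $Y$ to $Y$ with the following property. If $\psi\colon Y\to Y$ is Borel with graph contained in $F$, $\nu\in\Prob(Y)$, and $\delta>0$, then some $\varphi\in\Step(F)$ agrees with $\psi$ outside a set of $\nu$-measure less than $\delta$.
\end{lem}

\begin{proof}
Let $F$ be the orbit relation of the group $\{g_i:i\in\omega\}$ of Borel automorphisms. Let $\Step(F)$ consist of the maps which agree with some $g_i$ on each piece of a finite clopen partition. Given $\psi$, partition $Y$ according to the least $i$ with $\psi(y)=g_i(y)$. Finitely many of these pieces carry all but $\delta/2$ of the measure, and they can be approximated in measure by the pieces of a clopen partition.
\end{proof}

\section{Separated families of measures}

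The measures $\eta^\tau_y$ are only approximations, and they may vary with $y$. We now replace them by measures which are carried by disjoint sets and can be read off from their points. Such families are essentially the completely orthogonal kernels of \cite{MPW}.

\begin{dfn}
A \emph{separated family} consists of a Borel set $Z\subseteq Y$, possibly empty, and a Borel map $y\mapsto\pi_y$ from $Z$ to $\Prob(Y)$ such that each $\pi_y$ is non-atomic and concentrates on $\{z\in Z:\pi_z=\pi_y\}$. The measures $\pi_y$ are its \emph{members}.
\end{dfn}

The proof of the next lemma uses the contraction argument of Doeblin and Dobrushin for Markov chains.

\begin{lem}\label{lem:separate}
For every Borel map $y\mapsto\eta_y$ from $Y$ to $\Prob(Y)$ there is a separated family with the following property. Suppose that $\nu\in\Prob(Y)$ is non-atomic, and that $A$ is a Borel set with $\nu(A)\geq1-\eps$ and $d(\eta_y,\nu)\leq\eps$ for all $y\in A$. Then $d(\pi,\nu)\leq11\eps$ for some member $\pi$ of the family.
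\end{lem}

\begin{proof}
Let
\[ N_y=\{z:d(\eta_y,\eta_z)\leq2\eps\text{ and }\eta_y(\{z\})=0\}. \]
Define Borel sets by $Z_0=Y$ and
\[ Z_{n+1}=\{y\in Z_n:\eta_y(N_y\cap Z_n)\geq1-2\eps\}, \]
and put $Z=\bigcap_nZ_n$. Then $\eta_y(N_y\cap Z)\geq1-2\eps$ for all $y\in Z$.

For $y,z\in Z$, write $y\sim z$ if $d(\eta_y,\eta_z)\leq4\eps$. We check that this is an equivalence relation. Suppose $y,z\in Z$ and $d(\eta_y,\eta_z)\leq8\eps$. Then $\eta_y(N_y)\geq1-2\eps$ and $\eta_y(N_z)\geq1-10\eps$, so $N_y$ and $N_z$ meet. The triangle inequality gives $y\sim z$, and transitivity follows.

For $y\in Z$, let $Q_y$ be $\eta_y$ conditioned on $N_y\cap Z$. This measure is non-atomic and concentrates on the $\sim$-class of $y$, and $d(Q_y,\eta_y)\leq2\eps$. Hence
\begin{equation}\label{eq:close}
y\sim z\ \Longrightarrow\ d(Q_y,Q_z)\leq8\eps.
\end{equation}
Fix a $\sim$-class $C$, and define a map from $\Prob(C)$ to itself by $\alpha Q=\int Q_z\,d\alpha(z)$. By \eqref{eq:close}, for each Borel set $V$ the function $z\mapsto Q_z(V)$ on $C$ takes its values in an interval of length $8\eps$. It follows that
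\[ d(\alpha Q,\beta Q)\leq8\eps\,d(\alpha,\beta). \]
The map therefore has a unique fixed point $\pi_C$, which is the limit of $Q_yQ^n$ for each $y\in C$. Put $\pi_y=\pi_C$ for $y\in C$. The limit formula shows that $y\mapsto\pi_y$ is Borel. As $\pi_C$ is an average of the measures $Q_z$ with $z\in C$, it is non-atomic, it concentrates on $C$, and $d(\pi_y,Q_y)\leq8\eps$. We thus have a separated family, with $d(\pi_y,\eta_y)\leq10\eps$ for all $y\in Z$.

Finally, let $\nu$ and $A$ be as in the statement. For $y\in A$, the set $A\setminus N_y$ consists of atoms of $\eta_y$, so it is countable and $\nu$-null. Hence
\[ \eta_y(N_y\cap A)\geq\nu(A)-\eps\geq1-2\eps. \]
By induction, $A\subseteq Z_n$ for all $n$. So any $y\in A$ belongs to $Z$ and satisfies $d(\pi_y,\nu)\leq11\eps$.
\end{proof}

\section{Free matchings}

We next add edges to all the members of a separated family at once, without creating cycles over a given equivalence relation.

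\begin{dfn}
Let $D$ be an equivalence relation and $\Theta$ a graph on $Y$. Let $\Theta/D$ be the multigraph whose vertices are the $D$-classes, with one edge joining $[y]_D$ to $[z]_D$ for each edge $\{y,z\}$ of $\Theta$. We say that $\Theta$ is \emph{free over} $D$ if $\Theta/D$ is a forest, where loops and pairs of parallel edges count as cycles. A \emph{matching} is a graph in which each point has at most one neighbor.
\end{dfn}

\begin{lem}\label{lem:free}
Let $E\subseteq D$ be equivalence relations on $Y$.
\begin{enumerate}
\item If $\Theta$ is free over $D$, then $(E\vee\Theta)\cap D=E$.
\item If $\Theta$ is free over $D$ and $T\subseteq E$ is an acyclic graph, then $T\cup\Theta$ is acyclic.
\item If $\Theta_n$ is free over $D_n=D\vee\bigcup_{l<n}\Theta_l$ for each $n$, then the $\Theta_n$ are pairwise disjoint and $\bigcup_n\Theta_n$ is free over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
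For (1), suppose that $(y,y')\in(E\vee\Theta)\cap D$. Choose a chain
\[ y\mathrel{E}y_0\mathrel{\Theta}z_0\mathrel{E}y_1\mathrel{\Theta}z_1\ \cdots\ y_{k-1}\mathrel{\Theta}z_{k-1}\mathrel{E}y' \]
with $k$ as small as possible. It projects to a closed walk in the forest $\Theta/D$. If $k>0$, this walk traverses some edge and immediately returns along it, so $y_{i+1}=z_i$ and $z_{i+1}=y_i$ for some $i<k-1$. Deleting these two steps shortens the chain. Hence $k=0$ and $y\mathrel{E}y'$.

For (2), a cycle in $T\cup\Theta$ must use an edge of $\Theta$. It then projects to a non-trivial closed walk in $\Theta/D$ with no repeated edge, which is impossible.

For (3), the graph $\Theta_n$ is disjoint from $D_n$, and so from the earlier graphs. Given a cycle in $(\bigcup_l\Theta_l)/D$, let $n$ be largest such that it uses an edge of $\Theta_n$. The cycle projects to a non-trivial closed walk in $\Theta_n/D_n$ with no repeated edge, which is again impossible.
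\end{proof}

Fix a separated family for the rest of this section. Call a Borel set \emph{negligible} if it is null for every member of the family.

\begin{dfn}
A \emph{pairing} of a Borel set $P\subseteq Y$ is a fixed-point-free Borel involution of a Borel set $P'\subseteq P$ such that $P\setminus P'$ is negligible and the involution preserves the restriction to $P'$ of every member of the family.
\end{dfn}

\begin{lem}\label{lem:pairing}
Every Borel set has a pairing.
\end{lem}

\begin{proof}
Identify $Y$ with the Cantor set in $\bbR$. Since $Y\setminus Z$ is negligible, we may assume that the given set $P$ is contained in $Z$. Let $P_1$ be the set of $y\in P$ such that $\pi_y(P\cap[q,y])>0$ for every rational $q<y$. For a fixed member $\pi$ and a fixed $q$, the reals $y>q$ with $\pi(P\cap[q,y])=0$ form an interval whose intersection with $P$ is $\pi$-null. As $\pi_y=\pi$ for $\pi$-almost every $y$, the set $P\setminus P_1$ is negligible.

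Define a Borel function $u\colon P_1\to(0,1]$ by
\[ u(y)=\pi_y(P\cap(-\infty,y])/\pi_y(P). \]
Let $\pi$ be a member with $\pi(P)>0$. On $\{y\in P_1:\pi_y=\pi\}$ the function $u$ is strictly increasing. Since $\pi$ is non-atomic, $u$ carries the normalized restriction of $\pi$ to this set to Lebesgue measure, and in particular its image is conull. Now pair $y,z\in P_1$ when $\pi_y=\pi_z$ and $|u(y)-u(z)|=1/2$. This defines a fixed-point-free Borel involution. For each such $\pi$ it corresponds under $u$ to rotation by $1/2$ on a conull set, so it is a pairing of $P$.
\end{proof}

For a single measure, T\"ornquist \cite{Tornquist} showed that a generic measure-preserving transformation is freely independent from a given free action; see also \cite[Theorem 2.4]{PV}. In the following version there may be uncountably many measures, they need not be related to $D$, and freeness holds everywhere.

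\begin{thm}[\textbf{Free Matching Theorem}]\label{thm:matching}
Let $D$ be a countable Borel equivalence relation on $Y$. There is a Borel matching $\Theta$, free over $D$, such that $\Theta\cap A^2\neq\emptyset$ whenever $A$ is Borel and $\pi(A)>1/2$ for some member $\pi$ of the family.
\end{thm}

\begin{proof}
Let $\Lambda$ be a countable group of Borel automorphisms with orbit relation $D$, and let $U_0,U_1,\ldots$ enumerate the clopen sets.

A \emph{condition} is a pair $p=(\theta,\mathcal P)$, where $\theta$ is a pairing of $Y$ and $\mathcal P$ is a countable partition of $\dom\theta$ into Borel \emph{pieces}, such that for each piece $P$ the set $\theta[P]$ is a piece disjoint from $P$. Put
\[ [p]=\bigcup_{P\in\mathcal P}P\times\theta[P]. \]
This is a Borel graph. We say that $q$ \emph{extends} $p$ if $[q]\subseteq[p]$. Conditions exist: take any pairing $\theta$, and the two pieces $\{y:y<\theta y\}$ and $\{y:y>\theta y\}$. Given a Borel function $\chi$ on $Y$ with countably many values, we can extend any condition, without changing $\theta$, so that $\chi$ is constant on each piece. For this we split the pieces according to the value of $(\chi(y),\chi(\theta y))$.

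A \emph{requirement} is a tuple $r=(U,g_0,\ldots,g_{k-1})$ with $k\geq1$, $U$ clopen, and $g_i\in\Lambda$. An \emph{$r$-cycle} in a graph is a sequence of edges $(y_i,z_i)$, for $i<k$, such that, with $y_k=y_0$:
\begin{enumerate}
\item $y_{i+1}=g_iz_i$ for all $i<k$.
\item $y_0\in U$, while $z_0,y_1,z_1,\ldots,y_{k-1},z_{k-1}\notin U$.
\end{enumerate}
If $\Theta$ is a matching, the $k$ edges of a cycle in $\Theta/D$ have $2k$ distinct endpoints, so they form an $r$-cycle for some $r$.

\begin{claim}
For every requirement $r$, every condition has an extension $q$ such that $[q]$ contains no $r$-cycle.
\end{claim}

Assume the claim for the moment. There are only countably many requirements. So we can choose conditions $p_n=(\theta_n,\mathcal P_n)$, each extending the previous one, such that $[p_{n+1}]$ contains no cycle for the $n$-th requirement and each piece of $p_{n+1}$ is contained in or disjoint from $U_n$. Let $\Theta=\bigcap_n[p_n]$. Two $\Theta$-neighbors of the same point lie in the same piece of every $p_n$, and so are equal. Hence $\Theta$ is a Borel matching, and it is free over $D$.

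Suppose that $\pi(A)>1/2$. For each $n$, the measure $\pi$ can be approximated from within by finite unions of compact subsets of pieces of $p_n$. Intersecting such sets, with summably small errors, we find a compact set $K\subseteq A$ with $\pi(K)>1/2$ such that, for every $n$, the set $K$ is covered by finitely many pieces of $p_n$ and meets each of them in a compact set. The sets $[p_n]\cap K^2$ are then compact and decreasing. They are non-empty, because $\theta_n$ preserves $\pi$ and so $K\cap\theta_n[K]\neq\emptyset$. Any point of their intersection lies in $\Theta\cap A^2$.

It remains to prove the claim. Let $r=(U,g_0,\ldots,g_{k-1})$ and $p=(\theta,\mathcal P)$ be given. We may assume that each piece is contained in or disjoint from $U$. Then
\[ W=\{y\in\dom\theta:y\in U\text{ and }\theta y\notin U\} \]
is a union of pieces and is disjoint from $\theta[W]$. Consider the Borel partial injection
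\[ w=g_{k-1}\circ\theta\circ g_{k-2}\circ\cdots\circ\theta\circ g_0, \]
which is just $g_0$ when $k=1$. We will first change $\theta$ on $W\cup\theta[W]$ to destroy the fixed points of $w\theta$ in $W$. We will then split the pieces so that later extensions cannot restore them.

Choose a pairing of each piece contained in $W$. Let $\rho$ be the union of these pairings and let $W'$ be its domain. The set
\[ V=\{y\in W':w\theta y=y\text{ or }w\theta\rho y=\rho y\} \]
is $\rho$-invariant. Let $\sigma$ be the involution of $W'$ which is $\rho$ on $V$ and the identity elsewhere, and define
\[ \theta'=\begin{cases}\theta\sigma&\text{on }W',\\ \sigma\theta&\text{on }\theta[W'],\\ \theta&\text{on }\dom\theta\setminus(W\cup\theta[W]).\end{cases} \]
Then $\theta'$ is a pairing of $Y$. Together with the intersections of the old pieces with $\dom\theta'$, it forms a condition $p'$ extending $p$.

No $y\in W'$ is fixed by $w\theta'$. This is immediate if $y\notin V$. If $y\in V$ and $w\theta'y=y$, then $w\theta\rho y=y$. Since $w\theta$ is injective, either alternative in the definition of $V$ now gives $\rho y=y$, which is impossible.

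If $y\in W'$ and $w\theta'y$ is defined, let $\chi_k(y)$ be the least $n$ such that $y\in U_n$ and $w\theta'y\notin U_n$. For all other $y\in Y$, let $\chi_k(y)=\infty$. Then
\begin{equation}\label{eq:color}
\chi_k(w\theta'y)\neq\chi_k(y)\quad\text{whenever $y\in W'$ and $w\theta'y$ is defined.}
\end{equation}
For $i=k-1,\ldots,1$ in turn, let $\chi_i(y)=\chi_{i+1}(g_i\theta y)$ if $y\in\dom\theta$, and let $\chi_i(y)$ be a new symbol $\bot$ otherwise. Thus $\chi_1(g_0z)=\chi_k(wz)$ if $wz$ is defined, and $\chi_1(g_0z)=\bot$ if it is not. Let $q$ be obtained by splitting the pieces of $p'$ so that each of the functions $\chi_{i+1}\circ g_i$, for $i<k$, is constant on every piece.

Suppose that $(y_i,z_i)_{i<k}$ is an $r$-cycle in $[q]$. Since $z_i$ and $\theta'y_i$ lie in the same piece of $q$, we have
\begin{equation}\label{eq:transport}
\chi_{i+1}(y_{i+1})=\chi_{i+1}(g_i\theta'y_i)\qquad(i<k).
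\end{equation}
Since $z_i$ and $\theta y_i$ lie in the same piece of $p$, we also have $\theta y_i\notin U$ for all $i<k$. It follows that $y_0\in W\cap\dom\theta'=W'$, and that $y_i\notin W\cup\theta[W]$ for $1\leq i<k$. For these $i$ we have $\theta'y_i=\theta y_i$, so \eqref{eq:transport} becomes $\chi_{i+1}(y_{i+1})=\chi_i(y_i)$. Therefore
\[ \chi_k(y_0)=\chi_k(y_k)=\chi_1(y_1)=\chi_1(g_0\theta'y_0). \]
The left side is not $\bot$, so $w\theta'y_0$ is defined and $\chi_k(w\theta'y_0)=\chi_k(y_0)$. This contradicts \eqref{eq:color} and proves the claim.
\end{proof}

\section{Counting free edges}

A finitely generated measure-preserving relation cannot contain too many free edges. The inequality we need is an instance of the von Neumann dimension argument which underlies Gaboriau's lower bounds for cost \cite{Gaboriau}. We include a direct proof.

\begin{lem}\label{lem:dimension}
Let $\Gamma$ be generated by a finite symmetric set $S$, let $R$ be the orbit relation of a measure-preserving Borel action of $\Gamma$ on $(X,\mu)$, and let $V\subseteq X$ be Borel. Suppose that for each $(x,x')\in R$ we are given a finitely supported function $c(x,x')\colon V\cap[x]_R\to\bbZ$, with $c(x,x')(v)$ Borel in $(x,x',v)$, such that:
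\begin{enumerate}
\item $c(x,x'')=c(x,x')+c(x',x'')$ whenever $x\mathrel{R}x'\mathrel{R}x''$.
\item For each $v\in V$ there is $v'\in[v]_R$ with $c(v,v')=1_{\{v\}}$.
\end{enumerate}
Then
\[ \mu(V)\leq\sum_{s\in S}\mu(\{x:c(x,sx)\neq0\}). \]
\end{lem}

\begin{proof}
Let $\mathcal A=\{(x,s)\in X\times S:c(x,sx)\neq0\}$, and enumerate $\Gamma$ as $\gamma_0,\gamma_1,\ldots$. For $a=(x,s)\in\mathcal A$, write $c_a=c(x,sx)$, and let $\ell(a)$ be least such that the support of $c_a$ is contained in $\{\gamma_ix:i<\ell(a)\}$. For each $R$-class $C$, consider the matrix
\[ K(v,a)=2^{-\ell(a)}\,c_a(v)/\|c_a\|_1\qquad(v\in V\cap C,\ a\in\mathcal A\cap(C\times S)). \]
We have $\sum_v|K(v,a)|\leq1$ for each $a$. If $K(v,(x,s))\neq0$, then $x=\gamma_i^{-1}v$ for some $i<\ell(x,s)$, and $|K(v,(x,s))|\leq2^{-i-1}$. Hence $\sum_a|K(v,a)|\leq|S|$ for each $v$. By Schur's test, $K$ defines an operator from $\ell^2(\mathcal A\cap(C\times S))$ to $\ell^2(V\cap C)$ with $\|K\|^2\leq|S|$.

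By (1) and (2), each $1_{\{v\}}$ is a finite sum of vectors $c_a$. So $K$ has dense range, and $L=KK^*$ is injective. For $t>0$ let $J_t=(L+t)^{-1/2}K$. Then $J_tJ_t^*=L(L+t)^{-1}$, so $\|J_t\|\leq1$, and $J_tJ_t^*$ tends strongly to the identity as $t\to0$.

The matrix entries $J_t(v,a)$ are Borel functions of $(v,a)$, because $(L+t)^{-1/2}$ is a norm limit of polynomials in $L$, with the same polynomials for all classes. The mass transport principle now gives
\begin{align*}
\int_V\langle J_tJ_t^*1_{\{v\}},1_{\{v\}}\rangle\,d\mu(v)
&=\int_V\sum_a|J_t(v,a)|^2\,d\mu(v)\\
&=\sum_{s\in S}\int_{\{x:(x,s)\in\mathcal A\}}\sum_v|J_t(v,(x,s))|^2\,d\mu(x)\\
&\leq\sum_{s\in S}\mu(\{x:(x,s)\in\mathcal A\}).
\end{align*}
By dominated convergence, the left side tends to $\mu(V)$ as $t\to0$.
\end{proof}

\section{Factoring universal relations}

We first rule out embeddings of expanders, and then pass to arbitrary reductions.

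\begin{lem}\label{lem:construction}
Let $E\subseteq D$ be countable Borel equivalence relations on $Y=2^\omega$. There is a locally countable Borel graph $\Theta$, free over $D$, such that for no expander $(R,\mu)$ is there a Borel embedding of $R$ into $E\vee\Theta$.
\end{lem}

\begin{proof}
We define Borel matchings $\Theta_n$ recursively, writing
\[ F_n=E\vee\bigcup_{l<n}\Theta_l\qquad\text{and}\qquad D_n=D\vee\bigcup_{l<n}\Theta_l. \]
Fix a surjection $n\mapsto(k(n),i(n))$ from $\omega$ onto $\omega^2$ with $k(n)\leq n$. Once $F_k$ has been defined, fix an enumeration of the countably many tables with entries in $\Step(F_k)$.

At stage $n$, let $\tau_n$ be the $i(n)$-th table with entries in $\Step(F_{k(n)})$. Apply Lemma~\ref{lem:separate} to $\eta^{\tau_n}$ to obtain a separated family. Let $\Theta_n$ be the matching given by Theorem~\ref{thm:matching} for this family and the relation $D_n$.

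Put $\Theta=\bigcup_n\Theta_n$ and $F=E\vee\Theta=\bigcup_nF_n$. By Lemma~\ref{lem:free}(3), $\Theta$ is free over $D$.

Suppose that $(R,\mu)$ is an expander, given by an action of $\Gamma$ on $X$ with finite symmetric generating set $S$, and that $f\colon X\to Y$ is a Borel embedding of $R$ into $F$. The measure $\nu=f_*\mu$ is non-atomic. Let $h_1,\ldots,h_m$ be as in the Recovery Lemma. For each $\gamma\in\Gamma$, the sets
\[ X_k(\gamma)=\{x:(f(x),f(\gamma x))\notin F_k\} \]
decrease to the empty set. So we may fix $k$ with
\begin{equation}\label{eq:rare}
\sum_{s\in S}\mu(X_k(s))+\sum_{j=1}^m\mu(X_k(h_j))<\eps/4.
\end{equation}

We first find a stage at which many edges were added to the range of $f$. Define $\psi_j\colon Y\to Y$ by $\psi_j(f(x))=f(h_jx)$ for $x\notin X_k(h_j)$, and $\psi_j(y)=y$ for all other $y$. This is a Borel map with graph in $F_k$. By Lemma~\ref{lem:step}, there is $\varphi_j\in\Step(F_k)$ agreeing with $\psi_j$ outside a set of $\nu$-measure less than $\eps/(4m)$. The table $(\varphi_1,\ldots,\varphi_m)$ then satisfies the hypothesis of the Recovery Lemma, and it equals $\tau_n$ for some $n\geq k$.

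Let $A$ be the set given by the Recovery Lemma. The Borel set $f[A]$ has $\nu$-measure at least $1-\eps$, and $d(\eta^{\tau_n}_y,\nu)\leq\eps$ for all $y\in f[A]$. By Lemma~\ref{lem:separate}, the family used at stage $n$ has a member $\pi$ with $d(\pi,\nu)\leq11\eps$.

Let $X'$ be the Borel set of $x\in X$ for which there is $\bar x\in X$ with $(f(x),f(\bar x))\in\Theta_n$. The set $f[X\setminus X']$ contains no edge of $\Theta_n$, so its $\pi$-measure is at most $1/2$. Hence $\mu(X')\geq1/2-11\eps$. Since $f$ is a reduction and $\Theta_n\subseteq F$, the fixed-point-free involution $x\mapsto\bar x$ of $X'$ has its graph in $R$, and so it preserves $\mu$. Therefore the set $V=\{x\in X':f(x)<f(\bar x)\}$ satisfies
\begin{equation}\label{eq:many}
\mu(V)=\mu(X')/2\geq1/4-11\eps/2>\eps.
\end{equation}

We now show that $R$ has no room for these edges. For $v\in V$, let $e_v$ be the edge $\{f(v),f(\bar v)\}$ of the forest $\Theta/D$, oriented from $[f(v)]_D$ to $[f(\bar v)]_D$. If $x\mathrel{R}x'$, then $f(x)\mathrel{F}f(x')$, so there is a unique path in $\Theta/D$ from $[f(x)]_D$ to $[f(x')]_D$. For $v\in V\cap[x]_R$, let $c(x,x')(v)$ be $1$ if this path traverses $e_v$ forward, $-1$ if it traverses $e_v$ backward, and $0$ otherwise. This is Borel, since the path can be found by a search through the countable $(D\vee\Theta)$-class of $f(x)$.

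Condition (1) of Lemma~\ref{lem:dimension} holds because $\Theta/D$ is a forest, and condition (2) holds with $v'=\bar v$. If $x\notin X_k(s)$, then the path from $[f(x)]_D$ to $[f(sx)]_D$ uses only edges from $\bigcup_{l<k}\Theta_l$. As $n\geq k$, this gives $c(x,sx)=0$. By Lemma~\ref{lem:dimension} and \eqref{eq:rare},
\[ \mu(V)\leq\sum_{s\in S}\mu(X_k(s))<\eps/4, \]
which contradicts \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:general}]
Let $E\subseteq D$ be relations on the standard Borel space $Y_0$. If $Y_0$ is countable, take $F=E$. Otherwise identify $Y_0\times\omega$ with $2^\omega$, and apply Lemma~\ref{lem:construction} to $\widetilde E=E\times I(\omega)$ and $\widetilde D=D\times I(\omega)$. Let $\widetilde F=\widetilde E\vee\Theta$ be the resulting relation. Since it contains $\widetilde E$, it has the form $F\times I(\omega)$ for a countable Borel equivalence relation $F$ on $Y_0$. By Lemma~\ref{lem:free}(1) we have $\widetilde F\cap\widetilde D=\widetilde E$, and so $F\cap D=E$. If $E$ is treeable, then so is $\widetilde E$. Then $\widetilde F$ is treeable by Lemma~\ref{lem:free}(2), and hence so is $F$.

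Suppose that $(R,\mu)$ is an expander and $R\res A\leq_B F$, where $\mu(A)>0$. By ergodicity, the $R$-saturation $X$ of $A$ is conull, so $(R\res X,\mu)$ is an expander. Moving each point of $X$ into $A$ within its class, we obtain a Borel reduction $f$ of $R\res X$ to $F$. As $f$ is countable-to-one, the Lusin--Novikov theorem gives a Borel map $\ell\colon X\to\omega$ such that $x\mapsto(f(x),\ell(x))$ is injective. This map embeds $R\res X$ into $\widetilde F$, contradicting Lemma~\ref{lem:construction}.
\end{proof}

Using the theorem twice gives the factorization.

\begin{cor}\label{cor:intersection}
Every countable Borel equivalence relation $E$ is the intersection of two expander-free countable Borel equivalence relations. If $E$ is treeable, both may be taken to be treeable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main:general} with $D=E$ to obtain an expander-free $F\supseteq E$. Then apply it with $D=F$ to obtain an expander-free $F'$ with $F\cap F'=E$.
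\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:square}]
Write $E_\infty=F'\cap F''$ with $F'$ and $F''$ expander-free, and let $F=F'\amalg F''$. Then $E_\infty\leq_B F'\times F''\leq_B F\times F$, while $E_{\infty T}\not\leq_B F$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cup}]
Let $g$ be a countable-to-one Borel homomorphism from $E_\infty$ to $D$, and let $D'=(g\times g)^{-1}[D]$. This is a countable Borel equivalence relation with $E_\infty\subseteq D'\leq_B D$. Choose an expander-free $F$ with $F\cap D'=E_\infty$. Then $E_\infty\leq_B D'\times F\leq_B D\times F$, and $E_{\infty T}\not\leq_B F$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tree}]
Apply Corollary~\ref{cor:intersection} to $E_{\infty T}$. The two relations obtained are treeable, and so are reducible to $E_{\infty T}$. By Lemma~\ref{lem:basic}, $E_{\infty T}$ is reducible to neither of them.
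\end{proof}

Kechris and Macdonald \cite{KMac} showed that $E\times E$ and $F\times F$ can be bireducible when $E$ and $F$ are not. By Theorem~\ref{main:square}, this happens even when $E$ is $E_\infty$.

The hypothesis of Theorem~\ref{main:cup} is the best possible if Martin's Conjecture is true.

\begin{cor}
Assume Martin's Conjecture. A countable Borel equivalence relation $D$ is weakly universal if and only if $D\times F$ is universal for some non-universal countable Borel equivalence relation $F$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{main:cup}. For the other, suppose that $D$ is not weakly universal and that $(f_0,f_1)$ is a Borel reduction of $E_\infty$ to $D\times F$. Under Martin's Conjecture, \cite[Theorem 3.3]{MSS} states that for any Borel homomorphism from $E_\infty$ to a countable relation which is not weakly universal, $E_\infty$ remains universal on the preimage of some class. Apply this to $f_0$. As observed in \cite[\S2]{Clemens}, $f_1$ is a reduction on such a preimage. Hence $F$ is universal.
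\end{proof}

In Theorem~\ref{main:cup}, the new edges are chosen to be free over the given relation, so $F$ depends on $D$.

\begin{question}
Is there a single non-universal countable Borel equivalence relation $F$ such that $D\times F$ is universal for every weakly universal $D$?
\end{question}

Our method shows that a relation is not universal by adding edges to it directly. It gives no way to keep a product of two weakly universal relations from being universal, so we do not know whether higher roots of $E_\infty$ give anything new.

\begin{question}
Is there a countable Borel equivalence relation $F$ such that $F^3$ is universal but $F^2$ is not?
\end{question}

\end{document}
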